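\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sW}{\mathcal W}
\newcommand{\sD}{\mathcal D}
\newcommand{\sV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\NS}{NS}
\newcommand{\hvol}{\widehat{\vol}}

\title{On the termination of flips for compact K\"ahler spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

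\begin{abstract}
We prove that a sequence of flips of compact K\"ahler klt pairs is finite if the Cartier indices stay bounded, and that Shokurov's ACC conjecture for algebraic singularities implies termination for all compact K\"ahler klt pairs. For simple K\"ahler spaces of any dimension we obtain termination without the ACC conjecture, except on possible singular counterexamples to the hyperk\"ahler SYZ conjecture.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Campana, H\"oring and Peternell \cite{CHP16} set out to establish the whole minimal model program (MMP) for K\"ahler threefolds. Recent preprints carry most of this program to arbitrary dimension. Contractions and flips exist \cite{HX26}, the MMP with K\"ahler scaling terminates \cite{HW26,HL26}, and abundance holds \cite{OAI26a,OAI26b}. What remains is the termination of an \emph{arbitrary} sequence of flips. For K\"ahler spaces this is known up to dimension four \cite{OAI26c}.

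In the projective category two results are available in every dimension. Shokurov \cite{Sho04} derived termination from two local conjectures on minimal log discrepancies: lower semicontinuity, recently proved by Landi \cite{Lan26}, and the ascending chain condition. Hashizume \cite{Has26} proved termination for klt pairs with big boundary, using the bound on Cartier indices of Han, Qi and Zhuang \cite{HQZ25}. The local theory behind these results is algebraic, whereas the non-isolated singularities met in a K\"ahler MMP are only analytic.

Our first theorem shows that no further conjecture is needed in the K\"ahler case. Consider the following statement about algebraic varieties.

\medskip
\noindent $(\mathrm{ACC}_n)$ \emph{Let $I\subset[0,1)\cap\Q$ be finite. The minimal log discrepancies at closed points of $n$-dimensional complex algebraic klt pairs with coefficients in $I$ satisfy the ascending chain condition.}

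\begin{theorem}\label{main}
Let $(X_0,\Delta_0)\dashrightarrow(X_1,\Delta_1)\dashrightarrow\cdots$ be a sequence of flips of compact K\"ahler klt pairs of dimension $n$. The sequence is finite under either of the following assumptions:
\begin{enumerate}
\item[a)] the Cartier indices of $K_{X_i}+\Delta_i$ are bounded;
\item[b)] $(\mathrm{ACC}_n)$ holds.
\end{enumerate}
\end{theorem}

The second theorem concerns the spaces furthest from projective geometry. A compact K\"ahler space of dimension at least two is \emph{simple} if its very general point lies on no proper subvariety of positive dimension. Their classification in dimension three was the main application of abundance in \cite{CHP16}.

\begin{theorem}\label{simple}
Let $(X,\Delta)$ be a compact K\"ahler klt pair with $X$ simple. Then at least one of the following holds.
\begin{enumerate}
\item[a)] Every sequence of flips starting from $(X,\Delta)$ is finite.
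\item[b)] $X$ is bimeromorphic to a singular primitive symplectic variety of algebraic dimension zero that carries a nef line bundle with non-zero isotropic first Chern class.
\end{enumerate}
Moreover a) holds whenever $\dim X$ is odd, or $X$ is bimeromorphic to a finite quotient of a torus or of an irreducible hyperk\"ahler manifold.
\end{theorem}

These results fall short of the full termination conjecture in two ways. We do not prove $(\mathrm{ACC}_n)$, and we do not exclude case b) of Theorem \ref{simple}. That case would contradict the SYZ conjecture for singular symplectic varieties. For manifolds the SYZ conjecture is proved in \cite{OAI26d}; see also \cite{EM26}.

\subsection{Outline of the paper}

In Section \ref{local} we realise an analytic klt germ as a transversal slice of an algebraic klt germ of larger dimension, compatibly with a log resolution. Descending a resolution by Popescu's theorem is an idea we take from \cite[Prop.~4.2]{HW26}, where it is used to match the fibres of two resolutions over one point. We keep the whole algebraic family, since we also need the nearby points and the local volume. This gives analytic versions of Landi's theorem and of the index bound of Xu and Zhuang \cite{XZ21}. The dimension of the family is not controlled, but it cancels out of both statements.

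Section \ref{term} proves Theorem \ref{main} by Shokurov's cycle count. In Section \ref{mass} we bound local volumes from below along an MMP. The strategy is that of \cite{HQZ25}. Since a simple space has no big line bundle, we replace sections by currents, which we construct by Demailly's mass concentration \cite{Dem93}. Theorem \ref{simple} is proved in Section \ref{appl}.

The only recent preprint used for Theorem \ref{main} is \cite{Lan26}. Those needed for Theorem \ref{simple} are listed at the beginning of Section \ref{appl}.

\section{Notation and basic facts}

We follow the terminology of \cite{KM98}. In a pair $(X,\Delta)$ the space $X$ is normal and irreducible, $\Delta$ is an effective $\Q$-divisor and $K_X+\Delta$ is a $\Q$-line bundle. The \emph{index} at $x$ is the least $r>0$ such that, near $x$, the divisor $r\Delta$ is integral and $r(K_X+\Delta)$ is a line bundle. We write $A_{X,\Delta}(E)$ for the log discrepancy of a prime divisor $E$ over $X$, and $N^1(X)$ for the real Bott--Chern group $H^{1,1}_{\rm BC}(X)$.

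\subsection{Flips}

A flip of compact K\"ahler pairs is a diagram $X\to Y\leftarrow X^+$ of projective small bimeromorphic morphisms of normal compact spaces, neither an isomorphism. Here $X$ and $X^+$ are K\"ahler, $\Delta^+$ is the strict transform of $\Delta$, and $-(K_X+\Delta)$ and $K_{X^+}+\Delta^+$ are ample over $Y$. We impose no $\Q$-factoriality condition.

Let $Z\subset X$ and $Z^+\subset X^+$ be the exceptional loci. Then $X\setminus Z\simeq X^+\setminus Z^+$, and the negativity lemma gives, as in \cite[Lemma 3.38]{KM98},
\begin{equation}\label{mono}
A_{X,\Delta}(E)\le A_{X^+,\Delta^+}(E).
\end{equation}
The inequality is strict exactly when the centre of $E$ on $X$ lies in $Z$, or equivalently its centre on $X^+$ lies in $Z^+$.

\subsection{Minimal log discrepancies}

Let $(X,\Delta)$ be klt of dimension $n$. For an irreducible subvariety $Z\subsetneq X$, let $\mld_Z(X,\Delta)$ be the least log discrepancy of a divisor with centre $Z$. Take a log resolution $p\colon W\to X$ and write
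$$K_W+\sum d_jD_j\sim_\Q p^*(K_X+\Delta).$$
The least log discrepancy of a divisor with centre $S$ on $W$ is $\operatorname{codim}S-\sum_{S\subset D_j}d_j$. Denote by $D_J^\circ$ the set of points lying on $D_j$ exactly for $j\in J$. Then
\begin{equation}\label{formula}
\mld_x(X,\Delta)=\min_J\Big\{n-\dim\big(D_J^\circ\cap p^{-1}(x)\big)-\sum_{j\in J}d_j\Big\},
\end{equation}
where only non-empty intersections are considered. As in \cite{Amb99}, it follows that $x\mapsto\mld_x$ is constructible and that
\begin{equation}\label{generic}
\mld_x(X,\Delta)=\mld_Z(X,\Delta)+\dim Z\qquad\text{for general }x\in Z.
\end{equation}

\begin{theorem}[\cite{Lan26}]\label{landi}
For a complex algebraic klt pair $(V,B)$, the function $v\mapsto\mld_v(V,B)$ on closed points is lower semicontinuous.
\end{theorem}

\subsection{Local volumes}

For an algebraic or analytic klt germ of dimension $n$, set
$$\hvol(x,X,\Delta):=\inf_\fa\ \lct(X,\Delta;\fa)^n\,e(\fa),$$
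where $\fa$ runs over the $\mathfrak m_x$-primary ideals and $e$ is the multiplicity. In the algebraic case this is the usual normalised volume \cite{Liu18}.

\begin{theorem}[{\cite[Cor.~1.4]{XZ21}}]\label{xz}
On an algebraic klt germ $o\in(V,B)$ of dimension $N$, every $\Q$-Cartier Weil divisor has Cartier index at most $N^N/\hvol(o,V,B)$.
\end{theorem}

We also use Cutkosky's theorem \cite{Cut14}. Let $\sO$ be the local ring of a normal $n$-dimensional germ, and let $\fa_m$ be ideals of finite colength with $\fa_l\fa_m\subset\fa_{l+m}$. Then the following limits exist and agree:
\begin{equation}\label{cut}
\lim \frac{n!\,\dim_\C\sO/\fa_m}{m^n}=\lim\frac{e(\fa_m)}{m^n}.
\end{equation}
If $w$ is a positive multiple of a divisorial valuation centred at $x$ and $\fa_m=\{w\ge m\}$, this limit is denoted $\vol(w)$. Since $\lct(\fa_m)\le A_{X,\Delta}(w)/m$, we get
\begin{equation}\label{val}
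A_{X,\Delta}(w)^n\vol(w)\ge\hvol(x,X,\Delta).
\end{equation}

\section{Analytic klt singularities}\label{local}

Throughout this section $x\in(X,\Delta)$ is an analytic klt germ of dimension $n$.

\subsection{An algebraic family}

\begin{proposition}\label{family}
There exist an integer $k\ge0$, an algebraic klt germ $o\in(V,B)$ of dimension $n+k$, a log resolution $\pi\colon\sW\to V$ with
$$K_\sW+\sum d_j\sD_j\sim_\Q\pi^*(K_V+B),$$
and a flat holomorphic map $\tau\colon(V^{\rm an},o)\to(\C^k,0)$ with the following properties.
\begin{enumerate}
\item[a)] The map $\tau\circ\pi$ is a submersion on $\sW$ and on every stratum of $\sum\sD_j$.
\item[b)] The fibre $\tau^{-1}(0)$ is $(X,x)$. Its preimage $W$ is a log resolution of $(X,\Delta)$, and $K_W+\sum d_j\sD_j|_W$ is the pull-back of $K_X+\Delta$.
\end{enumerate}
Moreover there is an $n$-dimensional algebraic klt germ $o'\in(V',B')$, whose coefficients are among those of $\Delta$, such that $\mld_{o'}(V',B')=\mld_x(X,\Delta)$.
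\end{proposition}

\begin{proof}
\emph{Step 1. Descent.}
Choose a finite surjective map $(X,x)\to(\C^n,0)$, so that $\sO_{X,x}$ is finite over $T:=\C\{z_1,\dots,z_n\}$. Let $W\to\operatorname{Spec}\sO_{X,x}$ be a projective resolution with a simple normal crossing divisor $\sum D_j$ containing the exceptional locus and the preimages of $\Delta$ and of the branch locus. Its analytification, also written $W$, is a log resolution of a small representative of the germ. Let $d_j$ be the coefficients of the crepant pull-back of $\Delta$, and let $\sum\rho_jD_j$ be the ramification divisor of $W\to\C^n$. Since $K_X+\Delta$ is locally torsion, $m\sum(\rho_j+d_j)D_j$ is principal for some $m>0$.

Embed $W$ in $\PP^r_T$. It is regular of codimension $r$, so it is locally defined by $r$ equations. Their Jacobian determinant in the fibre coordinates defines $\sum\rho_jD_j$.

The homomorphism $\C[z]\to T$ is regular, so $T$ is a filtered colimit of smooth $\C[z]$-algebras \cite{Pop86}. By \cite[\S8]{EGA}, over the spectrum $S$ of one of them there are a closed subscheme $\sW\subset\PP^r_S$ and zero schemes $\sD_j$ of sections of line bundles $\mathcal L_j$ on $\sW$ such that:
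\begin{itemize}
\item $\sW$ and $\sD_j$ pull back to $W$ and $D_j$;
\item $\sW$ is locally defined by $r$ equations, and their Jacobian determinant generates the ideal $\prod\mathcal I_{\sD_j}^{\rho_j}$;
\item $\bigotimes\mathcal L_j^{m(\rho_j+d_j)}$ is trivial.
\end{itemize}

\emph{Step 2. Smoothness.}
The map $\operatorname{Spec}T\to S$ is a holomorphic section $\sigma$ of $S^{\rm an}\to\C^n$ near $0$. Put $s=\sigma(0)$ and $\dim_sS=n+k$. Choose a holomorphic submersion $\tau\colon(S^{\rm an},s)\to(\C^k,0)$ whose zero fibre is the image of $\sigma$.

Fix a point of $\sW$ over $s$. Consider the $r$ equations of $\sW$ together with equations of the $\sD_j$ through this point. Their restrictions to $\PP^r\times\tau^{-1}(0)$ have independent differentials, because $(W,\sum D_j)$ is log smooth. Hence $\sW$ and all strata of $\sum\sD_j$ are smooth over $\C^k$ at this point.

The fibre $\sW_s$ is the fibre of $W\to X$ over $x$, so it is connected. By properness we can shrink $S$ so that $S$ and $\sW$ are smooth and irreducible, $\sum\sD_j$ has simple normal crossings, and each of its components meets $\sW_s$. The map $\sW\to S$ is \'etale outside $\bigcup\sD_j$. Let $\sW\stackrel{\pi}{\to}V\to S$ be its Stein factorisation and let $o$ be the point over $s$. Then $V$ is normal and $\pi$ is birational.

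\emph{Step 3. The pair $(V,B)$.}
Suppose that $D_j$ is exceptional over $X$. The image of $\sD_j$ in $S$ meets $\tau^{-1}(0)$ in dimension at most $n-2$, so it has dimension at most $n+k-2$. Thus $\sD_j$ is $\pi$-exceptional, and the fibres of $\sD_j\to S$ have positive dimension at every point.

It follows that $B:=\pi_*\sum d_j\sD_j$ is effective. The ramification divisor of $\sW\to S$ is $\sum\rho_j\sD_j$, so Step 1 gives $K_\sW+\sum d_j\sD_j\sim_\Q0$ near $\sW_s$. Therefore $K_V+B$ is $\Q$-Cartier and has this divisor as its pull-back. All $d_j$ are less than one, so $(V,B)$ is klt.

In particular $V$ is Cohen--Macaulay and $R\pi_*\sO_\sW=\sO_V$. Since $V\to S$ is finite, $\tau$ is a regular sequence on $V$, as it is on $\sW$. So $\tau$ is flat on $V^{\rm an}$. Pushing forward the Koszul complex gives $\sO_V/(\tau)=\pi_*\sO_W=\sO_X$. This proves a) and b).

\emph{Step 4. An algebraic slice.}
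Choose regular functions $\tau'=(\tau'_1,\dots,\tau'_k)$ on $S$ with the same $1$-jet at $s$ as $\tau$. Let $S'$ be their zero set, and let $W'$ and $D'_j$ be the restrictions of $\sW$ and $\sD_j$ over $S'$. The transversality in Step 2 depends only on $d\tau(s)$, so $(W',\sum D'_j)$ is log smooth near $\sW_s$.

After shrinking $S'$, the map $W'\to S'$ is generically finite with ramification divisor $\sum\rho_jD'_j$. If $D_j$ is exceptional over $X$, then $D'_j\to S'$ has only positive-dimensional fibres by Step 3. The argument of that step shows that the Stein factorisation $V'$ carries a klt boundary $B'$ with crepant pull-back $\sum d_jD'_j$. Its coefficients are among those of $\Delta$. The fibres of $W$ and $W'$ over the marked points coincide as stratified sets, so \eqref{formula} gives equal minimal log discrepancies.
\end{proof}

\begin{corollary}\label{lsc}
Let $(Y,\Gamma)$ be a compact analytic klt pair of dimension $n$. Then $\{y\mid\mld_y(Y,\Gamma)\le c\}$ is a closed analytic set for every $c\in\R$, and $\mld_y(Y,\Gamma)\le n$ for all $y$.
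\end{corollary}

\begin{proof}
Apply Proposition \ref{family} at any point of $Y$. For nearby $y$, the fibres of $W$ and $\sW$ over $y$ are the same stratified set. By \eqref{formula},
$$\mld_y(Y,\Gamma)=\mld_y(V,B)-k.$$
Theorem \ref{landi} now shows that the sets in question are closed. They are constructible, hence analytic. The bound follows because $\mld_y=n$ at a general point.
\end{proof}

\subsection{The index}

\begin{lemma}\label{product}
In Proposition \ref{family} put $N=n+k$. Then
$$\frac{\hvol(o,V,B)}{N^N}\ge\frac{\hvol(x,X,\Delta)}{n^n}.$$
\end{lemma}

\begin{proof}
Write $\gamma:=N^N\hvol(x,X,\Delta)/n^n$. We may assume $k\geq1$.

\emph{Step 1. Monomial ideals on $X\times\C^k$.}
Let $J=\bigoplus_\beta J_\beta y^\beta\subset\sO_{X,x}[y_1,\dots,y_k]$ be a proper ideal of finite colength. We claim that $\lct(J)^Ne(J)\ge\gamma$.

Take a log resolution $X'\to X$ of $\Delta$ and the finitely many distinct ideals $J_\beta$. On $X'\times\C^k$ the ideal $J$ is locally monomial, so its threshold is computed by a monomial valuation with rational weights. Normalise this valuation to take the value $1$ on $J$. We obtain a multiple $w$ of a divisorial valuation centred at $x$, and weights $\zeta_l>0$, such that
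$$\lct(J)=A_{X,\Delta}(w)+\sum\zeta_l,\qquad w(J_\beta)+\beta\cdot\zeta\ge1\quad\text{for all }\beta.$$
Hence $J^m\subset\bigoplus_\beta\{w\ge m-\beta\cdot\zeta\}\,y^\beta$. Summing the colengths over $\beta$ and letting $m\to\infty$ gives
$$e(J)\ge\vol(w)\big/\textstyle\prod\zeta_l.$$
The inequality of arithmetic and geometric means gives
$$\lct(J)^N\ge N^N\big(A_{X,\Delta}(w)/n\big)^n\textstyle\prod\zeta_l.$$
The claim follows from \eqref{val}.

\emph{Step 2. Degeneration.}
We pass to initial ideals, in the manner of \cite{Mus02}. Fix $\xi\in\R_{>0}^k$ with $\Q$-independent entries. Filter $\sO_{V^{\rm an},o}$ by the ideals $(\tau^\beta\mid\beta\cdot\xi\ge t)$. As $\tau$ is a regular sequence, the graded ring is $\sO_{X,x}[y]$. The initial ideal $\operatorname{in}(\fb)$ of an $\mathfrak m_o$-primary ideal $\fb$ has the form considered in Step 1 and the same colength as $\fb$. We claim that
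\begin{equation}\label{initial}
\lct(\operatorname{in}(\fb))\le\lct(\fb).
\end{equation}

Choose $M$ with $(\tau)^M\subset\fb$. The initial ideal is unchanged if we replace $\xi$ by a positive integral vector that orders the monomials of degree less than $M$ in the same way. Having done so, consider
$$\sV:=\{(v,y,\lambda)\in V^{\rm an}\times\C^k\times\C\mid\tau_l(v)=\lambda^{\xi_l}y_l\ \text{ for all }l\}.$$
This is a base change of $\tau$. By Proposition \ref{family} it is normal and carries a boundary $B_\sV$ with $K_\sV+B_\sV$ $\Q$-Cartier. Its fibre over $\lambda=0$ is $(X,\Delta)\times\C^k$, and over $\lambda\ne0$ it is $(V,B)\times\C^*$.

The closure of the constant family of subschemes defined by $\fb$ is flat over $\C$. Its ideal $\tilde\fb$ restricts to $\operatorname{in}(\fb)$ on the central fibre. Suppose $0<c<\lct(\operatorname{in}(\fb))$. By inversion of adjunction, $(\sV,B_\sV,\tilde\fb^c)$ is klt near $(o,0,0)$. Here we use \cite[Thm.~5.50]{KM98}, whose proof applies to analytic spaces by the vanishing theorem of \cite{Nak87}. Looking at $(o,0,\lambda)$ for small $\lambda\ne0$ gives $c\le\lct(\fb)$, which proves \eqref{initial}.

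\emph{Step 3. Conclusion.}
The ideals $J_m:=\operatorname{in}(\fb^m)$ satisfy $J_lJ_m\subset J_{l+m}$, so \eqref{cut} gives $e(J_m)/m^N\to e(\fb)$. By \eqref{initial} we have $\lct(J_m)\le\lct(\fb)/m$. Step 1 therefore yields $\lct(\fb)^Ne(\fb)\ge\gamma$.
\end{proof}

\begin{corollary}\label{index}
If $l\Delta$ is integral, the index of $(X,\Delta)$ at $x$ is at most
$$l\,n^n/\hvol(x,X,\Delta).$$
\end{corollary}

\begin{proof}
By Step 3 of the proof of Proposition \ref{family}, the divisor $lB$ is integral. By Theorem \ref{xz} and Lemma \ref{product}, the divisor $rl(K_V+B)$ is Cartier at $o$ for some positive integer $r\le n^n/\hvol(x,X,\Delta)$. Then $rl(K_\sW+\sum d_j\sD_j)$ is integral and trivial near $\pi^{-1}(o)$. The normal bundle of $W$ is trivial, so the same holds on $W$. Hence the reflexive sheaf $rl(K_X+\Delta)$ is trivial outside a set of codimension two, and so it is trivial.
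\end{proof}

\section{Termination}\label{term}

With Section \ref{local} in hand we can follow Shokurov's argument \cite{Sho04}. The K\"ahler hypothesis is used only to ensure that a compact subvariety has non-zero homology class.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the sequence is infinite. Let $Z_i\subset X_i$ and $Z_i^+\subset X_{i+1}$ be the exceptional loci of the $i$-th flip, and write $A_i=A_{X_i,\Delta_i}$. Let $a_i$ be the least value of $A_i$ on divisors with centre in $Z_i$. By Corollary \ref{lsc} we have $0<a_i\le n$.

\emph{Step 1. After discarding finitely many flips, there is a number $a$ with $a_i\ge a$ for all $i$ and $a_i=a$ for infinitely many $i$.}

In case a) the $a_i$ take only finitely many values, and we set $a=\liminf a_i$.

In case b) put $\alpha_i=\inf_{j\ge i}a_j$. Let $E$ have centre in $Z_j$ for some $j\ge i$, and take the first such $j$. By \eqref{mono} we have $A_j(E)=A_i(E)$, and later log discrepancies of $E$ are larger. Thus $\alpha_i$ is the infimum of a set of values of $A_i$. These values form a discrete set, so $\alpha_i=a_j$ for some $j\ge i$.

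By \eqref{generic} and the last assertion of Proposition \ref{family}, every $a_j$ has the form $\mu-d$. Here $d\in\{0,\dots,n\}$, and $\mu$ belongs to the set in $(\mathrm{ACC}_n)$ for the coefficients of $\Delta_0$. The non-decreasing sequence $\alpha_i$ is therefore eventually constant, and we let $a$ be its limit.

\emph{Step 2. The sets $L_i$.}
There is an integer $d$ such that, for infinitely many $i$, the set $Z_i$ contains a $d$-dimensional subvariety $C_i$ with $\mld_{C_i}=a$. For every $i$ define
$$L_i:=\{x\in X_i\mid\mld_x(X_i,\Delta_i)\le a+d\}.$$
This is a compact analytic set by Corollary \ref{lsc}. It contains $C_i$, whenever $C_i$ is defined, by \eqref{generic}.

Let $C$ be an irreducible component of $L_{i+1}\cap Z_i^+$, and let $E$ compute $\mld_C$. By \eqref{mono} and \eqref{generic},
$$a\le A_i(E)<A_{i+1}(E)\le a+d-\dim C.$$
Hence $\dim C<d$.

\emph{Step 3. Counting cycles.}
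Let $H_i\subset H_{2d}(L_i,\Q)$ be the finite-dimensional space spanned by the classes of $d$-dimensional subvarieties. The flip identifies $L_i\setminus Z_i$ with $L_{i+1}\setminus Z_i^+$; call this space $U_i$. Taking strict transforms, we see that $H_i$ and $H_{i+1}$ have the same image in the Borel--Moore group $H^{\rm BM}_{2d}(U_i,\Q)$.

By Step 2 we have $H_{2d}(L_{i+1}\cap Z_i^+,\Q)=0$, so $H_{i+1}$ injects into that group. Thus $\dim H_{i+1}\le\dim H_i$. When $C_i$ is defined, its class maps to zero on $U_i$. This class is non-zero in $H_i$, because $C_i$ has positive volume for a K\"ahler form. So $\dim H_i$ drops infinitely often, which is impossible.
\end{proof}

\section{Local volumes and positive currents}\label{mass}

We normalise $dd^c$ so that $dd^c\log|f|=[\operatorname{div}f]$. By a positive current in a class $\eta\in N^1(X)$ we mean a closed positive $(1,1)$-current in the pull-back of $\eta$ to a resolution. The currents on different resolutions correspond to each other by pull-back. We write $\nu(T,E)$ for the generic Lelong number of $T$ along a divisor $E$ over $X$.

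\begin{proposition}\label{lower}
Let $(X,\Delta)$ be a compact K\"ahler klt pair of dimension $n$. Let $\eta\in N^1(X)$ be a class whose pull-back to a K\"ahler resolution is nef, with $\eta^n>0$. Suppose that $\nu(T,E)\le C\,A_{X,\Delta}(E)$ for all positive currents $T$ in $\eta$ and all divisors $E$ over $X$. Then
$$\hvol(x,X,\Delta)\ge\eta^n/C^n\qquad\text{for all }x\in X.$$
\end{proposition}

\begin{proof}
Let $\fa$ be $\mathfrak m_x$-primary and let $t>0$ satisfy $t^ne(\fa)<\eta^n$. We construct a positive current $T$ in $\eta$ with $\nu(T,E)\ge t\ord_E(\fa)$ for all $E$. This gives $t\le C\lct(\fa)$, and the proposition follows by letting $t^n$ tend to $\eta^n/e(\fa)$.

Choose a reduction $(g_1,\dots,g_n)$ of $\fa$. For small $\rho>0$, the map $g=(g_1,\dots,g_n)$ is a finite map of degree $e(\fa)$ from a neighbourhood $U$ of $x$ onto the ball of radius $\rho$. We may assume that $g$ is defined near $\overline U$, and that $\eta$ has a smooth representative $\theta$ vanishing near $\overline U$.

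Let $X'\to X$ be a resolution with K\"ahler form $\omega$, and let $U'$ be the preimage of $U$. For $\delta>0$ put $\psi_\delta=\frac t2\log(|g|^2+\delta)$. Then
$$\int_{U'}(dd^c\psi_\delta)^n\le t^ne(\fa)<\eta^n.$$
Choose $0<\varepsilon\le\delta$ so that $\int_{U'}(\varepsilon\omega+dd^c\psi_\delta)^n<\eta^n$. The class $\eta+\varepsilon[\omega]$ on $X'$ is K\"ahler and has volume at least $\eta^n$. So there is a smooth volume form $\Omega$ of total mass $(\eta+\varepsilon[\omega])^n$ with
$$\Omega>(\varepsilon\omega+dd^c\psi_\delta)^n\quad\text{on }\overline{U'}.$$
By Yau's theorem \cite{Yau78} there is a smooth function $\varphi_\delta$ with $\sup\varphi_\delta=0$ such that $\theta+\varepsilon\omega+dd^c\varphi_\delta$ is a K\"ahler form with volume form $\Omega$.

At a local maximum of $\varphi_\delta-\psi_\delta$ in $U'$ we would have
$$0<\varepsilon\omega+dd^c\varphi_\delta\le\varepsilon\omega+dd^c\psi_\delta,$$
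contradicting the choice of $\Omega$. The maximum over $\overline{U'}$ is thus attained on the boundary. This gives $\varphi_\delta\le\psi_\delta-t\log\rho$ on $U'$.

As $\delta\to0$, a subsequence of the $\varphi_\delta$ converges in $L^1$ to a $\theta$-plurisubharmonic function $\varphi$. It satisfies $\varphi\le t\log|g|+O(1)$ on $U'$, so $T=\theta+dd^c\varphi$ has the required singularities.
\end{proof}

\begin{corollary}\label{trivial}
Let $M$ be a normal compact K\"ahler space of dimension $n$ with a nef class $\eta$ such that $\eta^n>0$ and $\eta\cdot\Gamma=0$ for every curve $\Gamma\subset M$. Let $(X_0,\Delta_0)$ be a compact K\"ahler klt pair with $X_0$ bimeromorphic to $M$. Then every sequence of flips starting from $(X_0,\Delta_0)$ is finite.
\end{corollary}

\begin{proof}
On a common resolution of $M$ and $X_i$, the pull-back of $\eta$ vanishes on all curves. Since $X_i$ has rational singularities, this class comes from a class $\eta_i\in N^1(X_i)$ by \cite[Lemma 3.3]{HP16}. We have $\eta_i^n=\eta^n$.

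Fix a K\"ahler log resolution $W$ of $(X_0,\Delta_0)$. The positive currents in $\eta_i$ correspond to those in the pull-back of $\eta_0$ to $W$. The Lelong numbers of these currents at points of $W$ are bounded by a constant $\Lambda$ depending only on the class. By Skoda's integrability theorem \cite{Sko72}, we get $\nu(T,E)\le\Lambda A_W(E)$.

Choose $0<\epsilon<1$ so that the crepant pull-back of $\Delta_0$ has coefficients at most $1-\epsilon$. Then $\epsilon A_W\le A_{X_0,\Delta_0}$, and \eqref{mono} gives
$$\nu(T,E)\le(\Lambda/\epsilon)\,A_{X_i,\Delta_i}(E)\qquad\text{for all }i.$$
By Proposition \ref{lower}, the local volumes of all the pairs $(X_i,\Delta_i)$ have a common positive lower bound. Their indices are bounded by Corollary \ref{index}, and Theorem \ref{main}\,a) applies.
\end{proof}

\section{Applications}\label{appl}

Recall that a \emph{primitive symplectic variety} is a normal compact K\"ahler space $M$ with rational singularities and $H^1(M,\sO_M)=0$, such that $H^0(M_{\rm reg},\Omega^2)$ is spanned by a symplectic form. We use the following results.

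\begin{enumerate}
\item[(A)] A compact K\"ahler manifold that is not uniruled has pseudoeffective canonical class \cite{Ou25}. It has a good minimal model, by \cite[Cor.~1.2]{HW26} or \cite[Thm.~1.1]{HL26}; both rest on \cite{OAI26a,OAI26b}.
\item[(B)] A compact K\"ahler klt space with numerically trivial canonical class has a quasi-\'etale cover that is a product of a torus, irreducible Calabi--Yau varieties and irreducible symplectic varieties \cite{BGL22}.
\item[(C)] Let $M$ be primitive symplectic of dimension $2m$. Then $H^2(M,\R)$ carries a non-degenerate rational quadratic form $q$, compatible with the Hodge structure, such that $\alpha^{2m}=c\,q(\alpha)^m$ with $c>0$. On $N^1(M)$ it has exactly one positive eigenvalue, and it is positive on K\"ahler classes. If $q(L)>0$ for some line bundle $L$, then $M$ is projective \cite{BL22}.
\item[(D)] On a compact K\"ahler klt space with numerically trivial canonical class, a nef and big class that is positive on all rational curves is K\"ahler. This is a special case of \cite[Thm.~1.7]{HX26}; see \cite{HLX26}.
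\item[(E)] On an irreducible hyperk\"ahler manifold, a nef line bundle with non-zero isotropic class is semiample \cite{OAI26d}.
\end{enumerate}

\begin{lemma}\label{dichotomy}
Let $M$ be a non-projective primitive symplectic variety. Then $M$ carries either a class $\eta$ as in Corollary \ref{trivial}, or a nef line bundle with non-zero isotropic class.
\end{lemma}

\begin{proof}
Fix a K\"ahler class $\omega$. We first claim that a class $\eta\in N^1(M)$ is nef if it vanishes on all curves and satisfies $q(\eta)\ge0$ and $q(\eta,\omega)>0$.

For $0\le s<1$, the class $\omega_s=(1-s)\omega+s\eta$ is positive on all curves and has $q(\omega_s)>0$. If $\omega_s$ is nef, it has positive volume by (C), so it is big \cite{DP04}, and then it is K\"ahler by (D). The set of $s\in[0,1)$ for which $\omega_s$ is K\"ahler is therefore open and closed. This proves the claim.

A curve defines a rational linear form on $H^2(M)$ that vanishes on $H^{2,0}$. This form is $q(\,\cdot\,,\gamma)$ for some $\gamma\in\NS(M)_\Q$. Hence every class orthogonal to $\NS(M)$ vanishes on all curves. By (C), the form $q$ is negative semi-definite on $\NS(M)_\R$.

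If it is negative definite there, let $\eta$ be the orthogonal projection of $\omega$ to $\NS(M)^\perp$. Then $q(\eta,\omega)=q(\eta)\ge q(\omega)>0$. So $\eta$ is nef and has positive volume.

Otherwise the radical of $q$ on $\NS(M)_\Q$ contains the non-zero class of a line bundle $L$. Since $\omega^\perp\subset N^1(M)$ is negative definite, we may assume $q(L,\omega)>0$ after replacing $L$ by its dual. The claim shows that $L$ is nef.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
A resolution of $X$ is not uniruled and has algebraic dimension zero. By (A), it has a minimal model $M$ with terminal singularities and $K_M\sim_\Q0$. Let $\tilde M\to M$ be a cover as in (B). It is again simple, so it has a single factor. Irreducible Calabi--Yau varieties of dimension at least three are projective, and those of dimension two are symplectic. Two cases remain.

\emph{1st case. $\tilde M$ is a torus.}
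A simple torus contains no curve, since the translates of a curve would cover it. So $M$ contains no curve, and Corollary \ref{trivial} applies with any K\"ahler class. This case always occurs when $\dim X$ is odd. The same argument applies to any finite quotient of a torus that is bimeromorphic to $X$.

\emph{2nd case. $\tilde M$ is irreducible symplectic.}
A resolution of $M$ is not projective, so by Kodaira's criterion it carries a non-zero holomorphic $2$-form. On $\tilde M$ this form becomes a multiple of the symplectic form. As the cover is quasi-\'etale, the form is non-degenerate in codimension one, hence on all of $M_{\rm reg}$. Thus $M$ is primitive symplectic.

By Lemma \ref{dichotomy} and Corollary \ref{trivial}, either a) holds or $M$ carries a nef line bundle $L$ with non-zero isotropic class. Such an $L$ is not semiample, since $M$ has algebraic dimension zero. By (E), $M$ is then singular, so b) holds.

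Finally let $X$ be bimeromorphic to $Y/G$, where $Y$ is an irreducible hyperk\"ahler manifold and $G$ is finite. Kodaira's criterion shows as above that $G$ preserves the symplectic form. So $Y/G$ is primitive symplectic and Lemma \ref{dichotomy} applies to it. A nef line bundle with non-zero isotropic class on $Y/G$ would pull back to one on $Y$. This is impossible by (E), as $Y$ has algebraic dimension zero. Corollary \ref{trivial} therefore gives a).
\end{proof}

\end{document}
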